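\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Zp}{\mathrm{Z}^{\prime}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\lt}{\tilde\lambda}
\begin{document}
\title{Discovery and spin identification of TeV-scale bosons\\ from dimuon angles at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The LHC searches for $\Zp$ bosons and Randall-Sundrum gravitons are based on the dilepton mass spectrum. The luminosity saved by using the muon angles and charges as well is calculated in closed form. For a background-limited graviton search at a typical rapidity it is a factor of 1.12 to 1.65, depending on the Drell-Yan asymmetry, for any share of gluon fusion. The muon distribution in graviton production is derived through order $\alpha_s$. It obeys exactly one general linear relation, a spin-2 counterpart of the Lam-Tung relation. A fixed angular moment equals $+1$ for the graviton, $0$ for a scalar and $-1$ for a $\Zp$, at every mass, rapidity and transverse momentum and for any parton distributions.
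\end{abstract}

\section{Introduction}

Muon pairs of large mass are produced in the Standard Model mostly by the Drell-Yan process, and their spectrum is smooth. A narrow peak over this continuum is expected in models with an additional $\mathrm{U}(1)$ gauge group, which contain a $\Zp$ boson \cite{Langacker}. It is also expected in the Randall-Sundrum (RS1) model \cite{RS}, where the peak is the first massive graviton $\G$.

The LHC potential for both states was estimated by Golutvin {\it et al.} \cite{Golutvin}, who counted events in a mass window. For 100 fb$^{-1}$ they found a reach of 3.5--4.0 TeV for the $\Zp$ and 2.6--4.8 TeV for the graviton. They also showed that the simulated polar-angle distributions of the two states differ. At present a sequential $\Zp$ is excluded below 5.5 TeV by ATLAS \cite{ATLAS} and below 5.9 TeV by CMS \cite{CMS}, so that a lighter resonance has to be weakly coupled. Both searches fit the mass spectrum, CMS in two pseudorapidity categories. Neither fit depends on which lepton is the negative one.

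It has been pointed out that the forward-backward asymmetry \cite{Accomando} and cuts on the decay angle \cite{Chizhov} can assist a resonance search. The sign of the angle is already used for non-resonant signals \cite{CMS21}. The spin has been studied through the polar angle \cite{Allanach,Cousins,Osland} and, in events with a jet, through the azimuth \cite{MR}. The graviton predictions in these studies depend on the share of gluon fusion, and hence on the parton distributions, and the recoil is either neglected or simulated.

For a vector boson one prediction is free of such input, namely the Lam-Tung relation \cite{LT}, whose rotational origin was explained in Ref.~\cite{Faccioli}. Frame-invariant observables have been constructed for spin 2 as well \cite{Invariants}. To my knowledge, however, no such observable has been shown to take a fixed value in graviton production.

In this paper the gain in discovery sensitivity over the present searches is calculated, the decay distribution is obtained for the five graviton subprocesses considered in Ref.~\cite{Golutvin}, and the missing spin-2 relation is derived. The treatment is analytic, and no new mass limit is extracted from data. Quarks and muons are massless. Electroweak corrections and the interference of the narrow peak with the continuum are neglected.

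\section{Extra gauge bosons}

\subsection{Signal and background distributions}

The pair is described by its mass $M$, rapidity $y$ and transverse momentum $q_T$, and by the unit vector $\bl$ along the $\mu^-$ in its rest frame. The Collins-Soper axes \cite{CS} are used. The axes $X$ and $Z$ lie in the plane of the beams, $Y$ is normal to it, and $z=\ell_Z$. The $Z$ axis is oriented along the boost of the pair \cite{Dittmar}.

In the leading order the background and the $\Zp$ signal at fixed $M$ and $y$ have the shapes
\begin{equation}
g(z)=1+az+z^2,\qquad f(z)=1+a'z+z^2 .
\label{eq:shapes}
\end{equation}
The acceptance $|\eta|\le2.4$ gives $|z|\le z_0=\tanh(2.4-|y|)$, and the efficiency is taken to be uniform in this range.

The coefficient $a$ is $8/3$ of the diluted asymmetry. The true Drell-Yan asymmetry at high mass is close to 0.6 \cite{CMSAFB}, so that $a\approx1.6\,(2P-1)$, where $P$ is the probability that the boost follows the quark. Values of $P$ above 0.7 were found for masses above about 3 TeV, and above 0.8 when $|y|\ge0.35$ \cite{Accomando}. Since $P$ is uncertain at the highest masses \cite{Ball}, the whole range $0\le a\le1.6$ is considered. The $\Zp_\psi$ has purely axial couplings and $a'=0$. For the $\Zp_\chi$ the sign of $a'$ is opposite to that of $a$.

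\subsection{$\Zp$ discovery sensitivity}

For signal and background densities $s$ and $b$, with $b$ known, the median significance $\mathcal S$ is given in the asymptotic approximation by \cite{Cowan}
\begin{equation}
\mathcal S^2=2\int D(s,b),\qquad
D(s,b)=(s+b)\ln\Big(1+\frac sb\Big)-s=\int_0^s\ln\Big(1+\frac tb\Big)dt .
\label{eq:sig}
\end{equation}
The first integral runs over the observables used. Since $\mathcal S^2$ is proportional to the luminosity, a factor gained in $\mathcal S^2$ is the factor by which the discovery luminosity is reduced. For $s\ll b$ one has $\mathcal S^2=\int s^2/b$, which is reached by the well-known event weight $s/b$ \cite{Barlow}.

A gain follows from the muon charges alone. Let the signal and the detector response be symmetric under $\mu^+\leftrightarrow\mu^-$. For the $\Zp_\psi$ the signal has this symmetry to all orders in QCD, because its two chiral couplings to the muon are equal in magnitude. Take any cell of an analysis that ignores the charges, and divide it into two halves related by this exchange. Each half contains the signal $s/2$, and the backgrounds are $b(1\pm\alpha)/2$, where $\alpha$ is the observed asymmetry in the cell.

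The contribution to $\mathcal S^2$ then changes from $2D(s,b)$ to $D(s,b+\alpha b)+D(s,b-\alpha b)$. With $u=t/b$, the two logarithms in Eq.~(\ref{eq:sig}) add up to the logarithm of $1+(2u+u^2)/(1-\alpha^2)$. This quantity lies between $(1+u/\sqrt{1-\alpha^2})^2$ and $(1+u/(1-\alpha^2))^2$. Hence
\begin{equation}
2D\big(s,b\sqrt{1-\alpha^2}\big)\le D(s,b+\alpha b)+D(s,b-\alpha b)\le 2D\big(s,b(1-\alpha^2)\big).
\label{eq:charge}
\end{equation}
Thus the charges are worth at least a reduction of the background by the factor $\sqrt{1-\alpha^2}$ with no loss of signal. The upper bound is reached for $s\ll b$. Equation~(\ref{eq:charge}) holds for any ratio $s/b$ and includes recoil and detector smearing. It applies in particular to the selections of Refs.~\cite{ATLAS,CMS}.

The full gain for $s\ll b$ is obtained from the shapes. If $S$ and $B$ are the signal and the background per unit $M$ and $y$, then
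\begin{equation}
\mathcal S^2=\int dM\,dy\,\frac{S^2}{B}\,R,\qquad
R=\frac{\int g\,dz\;\int (f^2/g)\,dz}{\big(\int f\,dz\big)^2},
\label{eq:R}
\end{equation}
with $|z|\le z_0$. Setting $R=1$ gives the best search in $M$ and $y$. By the Cauchy-Schwarz inequality, that search is at least as sensitive as one in $M$ alone.

All the integrals needed are $I_n=\int z^n\,dz/g$. With $d=\sqrt{4-a^2}$,
\begin{equation}
\begin{gathered}
I_0=\frac2d\arctan\frac{z_0d}{1-z_0^2},\qquad
I_1=\frac12\ln\frac{g(z_0)}{g(-z_0)}-\frac a2I_0,\\
I_{n+2}=\int z^n dz-aI_{n+1}-I_n .
\end{gathered}
\label{eq:In}
\end{equation}
Substituting $f=g+(a'-a)z$ in Eq.~(\ref{eq:R}) gives
\begin{equation}
R_{\Zp}=1+(a'-a)^2\,\frac{I_2}{N_0},\qquad N_0=\int g\,dz=2z_0+\frac23z_0^3 .
\label{eq:RZ}
\end{equation}
Its values are listed in Table~\ref{tab:Z}. The two shapes in Eq.~(\ref{eq:shapes}) have the same even part, so none of this gain is available to a search that ignores the charges.

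\begin{table}[ht]
\caption{Luminosity gain $R_{\Zp}$ from Eq.~(\ref{eq:RZ}) for $z_0=0.95$ ($|y|=0.57$).}
\label{tab:Z}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$a$ & 0 & 0.8 & 1.2 & 1.6\\ \hline
$I_2$ & 0.380 & 0.438 & 0.542 & 0.840\\ \hline
$R$ for $a'=0$ ($\Zp_\psi$) & 1.00 & 1.11 & 1.32 & 1.87\\ \hline
$R$ for $a'=-a/2$ & 1.00 & 1.25 & 1.71 & 2.96\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{RS1 graviton}

\subsection{Signal and background distributions}

The graviton is produced in the subprocesses $q\bar q\to\G$, $gg\to\G$, $q\bar q\to g\G$, $qg\to q\G$ and $gg\to g\G$. The last three are the real corrections of order $\alpha_s$ to the first two. The virtual corrections of this order only rescale the first two.

The production amplitude is a matrix element $T$ of the energy-momentum tensor. Compact forms are known for three gluons \cite{AHH} and for the $\mathcal N=4$ theory \cite{Brandhuber}, and spin-summed results are given in Refs.~\cite{GRW,Karg}. The spin state is needed here. It is derived below by the self-dual field method of Refs.~\cite{SD}.

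All partons are first taken as outgoing, with $p_i=\lambda_i\lt_i$ and total momentum $q$. At tree level $T$ is obtained by evaluating the tensor on the classical solution and keeping the term linear in each external wave. It is traceless and conserved, and in spinor notation it consists of
\[
F_{\alpha\beta}\tilde F_{\dot\alpha\dot\beta}
\qquad\mbox{and}\qquad
\psi_{\alpha}\overleftrightarrow{D}_{\beta\dot\beta}\bar\psi_{\dot\alpha}.
\]
Symmetrization in the undotted and in the dotted indices is understood throughout.

Converting both dotted indices with $q$ gives a spinor $t_{\alpha\beta\gamma\delta}$. Conservation of $T$ is equivalent to the total symmetry of $t$, which is the spin wave function of the graviton. The symmetrized product $\lambda_i\lambda_j\lambda_k\lambda_l$ is denoted by $\{ijkl\}$. For two partons the expressions above give $t\propto\{1111\}$ for gluons and $t\propto\{1112\}$ for quarks, where parton 1 has negative and parton 2 positive helicity.

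For three partons with helicities $(-++)$, define
\[
\kappa=\av{12}\lt_2+\av{13}\lt_3,\qquad
\kappa'=\av{21}\lt_1+\av{23}\lt_3,\qquad
\Delta=\av{12}\av{23}\av{31},
\]
so that $\kappa$ and $\kappa'$ are $q$ contracted with $\lambda_1$ and $\lambda_2$. The potential of a positive-helicity gluon $j$ is chosen as $A(j)\propto\lambda_1\lt_j/\av{1j}$. It then drops out of the equations $D^{\alpha\dot\alpha}F_{\alpha\beta}=0$ and $D^{\alpha\dot\alpha}\psi_\alpha=0$ for the wave of parton 1. Therefore $F(1)\propto\lambda_1\lambda_1$ and $\psi(1)\propto\lambda_1$ are not modified by these gluons. There are two cases.

\begin{enumerate}
\item
{\it Three gluons.} The potential generated by gluons 2 and 3 is $A(23)\propto\lambda_1\kappa/\Delta$. Indeed, its derivative and the commutator of $A(2)$ with $A(3)$ both contribute multiples of $\lambda_1\lambda_1[23]/(\av{12}\av{31})$ to $F_{\alpha\beta}$. The coefficient can thus be chosen so that $F(23)=0$, and a self-dual field solves the Yang-Mills equations. The commutator does not contribute to $\tilde F$, and $\tilde F(23)\propto\kappa\kappa/\Delta$. The only term of $T$ is $F(1)\tilde F(23)$, so that
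\begin{equation}
t(1^-,2^+,3^+)\propto\{1111\}/\Delta .
\label{eq:tg}
\end{equation}
For three positive helicities $F$ vanishes and $T=0$.

\item
{\it Fermions 1, 2 and gluon 3.} The Weyl equation gives $\bar\psi(23)\propto\kappa/(\av{23}\av{31})$. The gluon field created by the fermion current is $F(12)\propto\lambda_1\lambda_1/\av{12}$. The three terms of $T$ come from $\bar\psi(23)$, from the potential in $D$, and from $F(12)\tilde F(3)$:
\begin{equation}
T=c_1\frac{\lambda_1(q-2p_1)\kappa}{\av{23}\av{31}}
+c_2\frac{\lambda_1\lambda_1\lt_3\lt_2}{\av{31}}
+c_3\frac{\lambda_1\lambda_1\lt_3\lt_3}{\av{12}},
\label{eq:three}
\end{equation}
with constant $c_i$. Consider the tensor $T_0=(\lambda_1\lambda_1\kappa\kappa'+\lambda_1\lambda_2\kappa\kappa)/\Delta$. It corresponds to $t\propto\{1112\}/\Delta$ and is therefore conserved. By the Schouten identity $\av{12}q=\lambda_2\kappa-\lambda_1\kappa'$, it has the form (\ref{eq:three}) with $(c_1,c_2,c_3)=(1,2,-2)$.

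Hence $T-c_1T_0=\lambda_1\lambda_1\lt_3\chi$ for some dotted spinor $\chi$. Conservation of this difference requires $[\kappa3]\chi+[\kappa\chi]\lt_3=0$. Contraction with $\kappa$ gives $[\kappa\chi]=0$, because $[\kappa3]=\av{12}[23]\ne0$, and then $\chi=0$. Thus
\begin{equation}
t(1^-,2^+,3^+)\propto\{1112\}/\Delta .
\label{eq:tq}
\end{equation}
\end{enumerate}
The other helicity configurations follow from permutations, parity and charge conjugation. Crossing a parton changes $\lambda_i$ only by a phase.

The muons, with spinors $l$ and $l'$, couple with equal strength to the states $\{llll'\}$ and $\{l'l'l'l\}$. These are exchanged by $\bl\to-\bl$, so the decay distribution is even in $\bl$ for any production mechanism. The contraction of $\{1112\}$ with $\{llll'\}$ is
\[
\tfrac14\av{1l}^2(3C_1+C_2),\qquad C_1=\av{1l'}\av{2l},\qquad C_2=\av{1l}\av{2l'} .
\]
In the graviton rest frame $|\av{ij}|^2=2E_iE_j(1-\bn_i\cdot\bn_j)$, where $\bn_i$ are the directions of motion. Let $\xi_i=\bn_i\cdot\bl$ and $\gamma=\bn_1\cdot\bn_2$. Up to a common factor,
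\[
|C_1|^2=(1+\xi_1)(1-\xi_2),\quad |C_2|^2=(1-\xi_1)(1+\xi_2),\quad |C_1-C_2|^2=2(1-\gamma),
\]
the last by the Schouten identity. Since $|3C_1+C_2|^2=12|C_1|^2+4|C_2|^2-3|C_1-C_2|^2$, the squared amplitude is proportional to
\[
E_1^3E_2\,(1-\xi_1)^2\big[\tfrac12(5+3\gamma)+2(\xi_1-\xi_2)-4\xi_1\xi_2\big].
\]
For parton three-momenta $\bp$ and $\bk$, with $E=|\bp|$ and $E'=|\bk|$, its part even in $\bl$ is
\begin{equation}
h(\bp,\bk)=4\big[E^3E'-(\bp\cdot\bl)^3(\bk\cdot\bl)\big]
-\tfrac32\,(EE'-\bp\cdot\bk)\big[E^2+(\bp\cdot\bl)^2\big].
\label{eq:h}
\end{equation}
The gluon state $\{1111\}$ is the special case $\bk=\bp$. As $|\Delta|^2=|\hat s\hat t\hat u|$, the helicity sums are
\begin{equation}
W_{ggg}\propto\frac{\sum_{i=1}^3h(\bp_i,\bp_i)}{|\hat s\hat t\hat u|},\qquad
W_{q\bar qg}\propto\frac{h(\bp,\bk)+h(\bk,\bp)}{|\hat s\hat t\hat u|}.
\label{eq:W}
\end{equation}
In the second formula $\bp$ and $\bk$ are the physical momenta of the two fermions, whether incoming or outgoing.

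Two checks can be made. For $\bk=\bp$ and $\bk=-\bp$ along $Z$, Eq.~(\ref{eq:h}) reduces to the known leading-order shapes \cite{Allanach}
\begin{equation}
f_g=1-z^4,\qquad f_q=1-3z^2+4z^4 .
\label{eq:born}
\end{equation}
Secondly, the isotropic average over $\bl$, denoted by $\av{\cdots}_0$, is
\begin{equation}
\av{h}_0=\tfrac25E^2\,(5EE'+3\,\bp\cdot\bk).
\label{eq:norm}
\end{equation}
The energies $2ME_i$ equal $M^2-\hat t$, $M^2-\hat u$ and $\hat s-M^2$. The numerators for $gg\to g\G$ and $q\bar q\to g\G$ therefore become proportional to
\[
(M^2-\hat s)^4+(M^2-\hat t)^4+(M^2-\hat u)^4
\quad\mbox{and}\quad
(\hat t^2+\hat u^2+2M^2\hat s)(4\hat t\hat u+M^2\hat s).
\]
These agree with the functions $F_3$ and $F_1$ of Ref.~\cite{GRW}.

For the Drell-Yan background and for a $\Zp$, the current $\psi(1)\bar\psi(23)$ gives the spin state $\lambda_1\lambda_1$. The even part of the distribution then has the standard form
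\begin{equation}
W_V\propto E^2+(\bp\cdot\bl)^2+E'^2+(\bk\cdot\bl)^2 .
\label{eq:WV}
\end{equation}

\subsection{RS1 graviton discovery sensitivity}

The graviton signal is even in $\bl$, so the bound (\ref{eq:charge}) applies to it to all orders in QCD. A further gain comes from the difference between the shapes (\ref{eq:born}) and $g$. In the leading order the signal is a mixture of $f_g$ and $f_q$ whose proportions depend on the parton distributions. This dependence can be removed from the search. For $i,j\in\{g,q\}$ let
\[
v_i=\int f_i\,dz,\qquad \Gamma_{ij}=\int\frac{f_if_j}{g}\,dz,
\]
where, by Eq.~(\ref{eq:born}),
\begin{gather*}
\Gamma_{gg}=I_0-2I_4+I_8,\qquad
\Gamma_{gq}=I_0-3I_2+3I_4+3I_6-4I_8,\\
\Gamma_{qq}=I_0-6I_2+17I_4-24I_6+16I_8 .
\end{gather*}
Each event is given the angular weight
\begin{equation}
\omega(z)=\sum_i(\Gamma^{-1}v)_i\,\frac{f_i(z)}{g(z)} .
\label{eq:weight}
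\end{equation}
Then $\int f_j\,\omega\,dz=v_j$ for both $j$, so the weighted signal equals $S$ for every mixture. The variance of the weighted background is $B\int g\,\omega^2dz/N_0=B\,v^{T}\Gamma^{-1}v/N_0$. The gain is therefore
\begin{equation}
R_\G=\frac{N_0}{v^{T}\Gamma^{-1}v},
\label{eq:RG}
\end{equation}
whatever the share of gluon fusion.

If the mixture is known, Eq.~(\ref{eq:R}) gives a gain at least as large. The best search that ignores the charges corresponds to setting $a=0$ in $\Gamma$. The gain over that search is a ratio of two quadratic forms, and it is bounded below by the smaller root $\rho$ of $\det[\Gamma(a)-\rho\,\Gamma(0)]=0$.

The results are given in Table~\ref{tab:G}. The pseudorapidity categories of Ref.~\cite{CMS} recover part of the gain at $a=0$. For a comparison with that analysis, the last row is the conservative one.

\begin{table}[ht]
\caption{Luminosity gain for the RS1 graviton for $z_0=0.95$ and $s\ll b$.}
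\label{tab:G}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$a$ & 0 & 0.8 & 1.2 & 1.6\\ \hline
$gg\to\G$, Eq.~(\ref{eq:R}) & 1.19 & 1.27 & 1.41 & 1.71\\ \hline
$q\bar q\to\G$, Eq.~(\ref{eq:R}) & 1.15 & 1.24 & 1.39 & 1.83\\ \hline
Unknown mixture, Eq.~(\ref{eq:RG}) & 1.12 & 1.20 & 1.33 & 1.65\\ \hline
Over any search without charges, $\rho$ & 1.00 & 1.07 & 1.18 & 1.44\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{Determination of the spin}

Once a peak is found, its spin can be tested with the component $w=\ell_Y$ normal to the plane of the beams. With $P_n$ the Legendre polynomials, define
\begin{equation}
U=20P_2(w)+36P_4(w).
\end{equation}
Through order $\alpha_s$ its mean over the full solid angle is
\begin{equation}
\av U=+1\ \ (\mbox{graviton}),\qquad
\av U=0\ \ (\mbox{scalar}),\qquad
\av U=-1\ \ (\Zp,\ \mbox{Drell-Yan}).
\label{eq:rule}
\end{equation}
These values hold for each subprocess and at each point of the parton phase space. They therefore hold for any parton distributions and any selection in $M$, $y$ and $q_T$. At $q_T=0$ any plane containing the beam may be used. The third value is the Lam-Tung relation, the second is trivial, and the first is the new result.

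To prove Eq.~(\ref{eq:rule}), put $L[F]=\av{(1-U)F}_0$. In the rest frame of the pair all parton momenta lie in the $XZ$ plane. For a unit vector $\bn$ in this plane and $\xi=\bn\cdot\bl$, the addition theorem gives $\av{P_n(w)P_n(\xi)}_0=P_n(0)/(2n+1)$. This equals $-1/10$ for $n=2$ and $1/24$ for $n=4$. Using
\[
\xi^2=\tfrac13+\tfrac23P_2(\xi),\qquad \xi^4=\tfrac15+\tfrac47P_2(\xi)+\tfrac8{35}P_4(\xi),
\]
one finds
\begin{equation}
L[1]=1,\qquad L[(\bp\cdot\bl)^2]=\tfrac53E^2,\qquad L[(\bp\cdot\bl)^4]=E^4 .
\label{eq:L}
\end{equation}
Differentiating the last identity with respect to $\bp$ along $\bk$ gives $L[(\bp\cdot\bl)^3(\bk\cdot\bl)]=E^2\,\bp\cdot\bk$. Then, from Eq.~(\ref{eq:h}),
\[
L[h]=4E^2(EE'-\bp\cdot\bk)-\tfrac32(EE'-\bp\cdot\bk)\cdot\tfrac83E^2=0 .
\]
Every graviton distribution is a sum of functions $h$, so $\av{1-U}=0$. For Eq.~(\ref{eq:WV}), $L[W_V]=2\av{W_V}_0$, which gives $\av U=-1$. A scalar decays isotropically. This completes the proof.

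There is no second relation of this kind. The distributions (\ref{eq:W}) belong to the nine-dimensional space $\mathcal P$ spanned by $\ell_X^i\ell_Z^j$ with $i+j=0,2,4$. Fix $q_T>0$, so that the directions $\bn_1$ and $\bn_2$ of the incoming partons are linearly independent. The outgoing parton has the momentum $E_1\bn_1+E_2\bn_2$. Suppose that a linear functional $\Lambda$ on $\mathcal P$ annihilates each subprocess over an interval of $E_2/E_1$.

For $gg\to g\G$, the quartic form $Q_4(\bp)=\Lambda[E^4-(\bp\cdot\bl)^4]$ then obeys
\[
Q_4(E_1\bn_1)+Q_4(E_2\bn_2)+Q_4(E_1\bn_1+E_2\bn_2)=0 .
\]
Comparing the powers of $E_1$ and $E_2$ shows that $Q_4=0$. It follows that
\[
\Lambda[h]=\tfrac12(EE'-\bp\cdot\bk)\,Q_2(\bp),\qquad Q_2(\bp)=5E^2\Lambda[1]-3\Lambda[(\bp\cdot\bl)^2].
\]
The subprocess $qg\to q\G$ now requires $Q_2(E_1\bn_1)+Q_2(E_1\bn_1+E_2\bn_2)=0$, whence $Q_2=0$. By Eq.~(\ref{eq:L}), $\Lambda=\Lambda[1]\,L$.

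The Drell-Yan background does not spoil the test. In a sample containing gravitons and Drell-Yan pairs, $(1+\av U)/2$ is the graviton fraction, and no model of the mass spectrum is needed.

A limited acceptance can be taken into account exactly. Let the efficiency $e(\bl)$ at given $M$, $y$ and $q_T$ be even in $\bl$ and positive on an open set. The form $\av{eF_1F_2}_0$ is then positive definite on $\mathcal P$. Hence there is a unique $K\in\mathcal P$ with $\av{eKF}_0=L[F]$ for all $F\in\mathcal P$. The sum of $K$ over the accepted events has the expectation $0$, $N$ and $2N$ for $N$ produced gravitons, scalars and vector bosons, respectively.

The statistical power is estimated for full acceptance, no background, and in the Gaussian approximation. For a $\Zp$, Eq.~(\ref{eq:WV}) gives the density $\frac12[1-\frac14P_2(w)]$. One has $\av{U^2}_0=224$. From $\av{P_2^3}_0=\av{P_2^2P_4}_0=2/35$ and $\av{P_2P_4^2}_0=20/693$ one also has $\av{U^2P_2}_0=1568/11$. The variance of $U$ is therefore $2061/11$, and a graviton sample rejects the $\Zp$ with significance $\mathcal S$ after $47\,\mathcal S^2$ events.

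The $\cos4\phi$ method of Ref.~\cite{MR} needs $2\mathcal S^2/S_4^2$ events with a jet, where $S_4$ is the amplitude of that mode. For the values found there, 3.16\% at 1 TeV and 0.80\% at 2 TeV, this is $2.0\times10^3\,\mathcal S^2$ and $3.1\times10^4\,\mathcal S^2$. The comparison is only indicative. Those amplitudes include detector cuts, and a $\cos4\phi$ mode excludes any spin-1 state, while Eq.~(\ref{eq:rule}) assumes the chirality-conserving couplings of a gauge boson.

At small $q_T$ the plane of the beams is poorly measured, and it is better to use the polar moment
\[
V=-10P_2(z)+\tfrac{27}2P_4(z).
\]
It has the values (\ref{eq:rule}) at $q_T=0$. With $\delta=(3+2\sqrt2)\,q_T^2/M^2$, the effect of the recoil through order $\alpha_s$ is bounded by
\begin{equation}
1-\tfrac{15}2\delta\le\av V_\G\le1,\qquad -1\le\av V_{\Zp}\le-1+\tfrac32\delta .
\label{eq:V}
\end{equation}

To see this, put $L'[F]=\av{(1-V)F}_0$. The addition theorem now gives
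\[
L'[(\bp\cdot\bl)^2]=\tfrac53E^2-2p_X^2,\qquad L'[(\bp\cdot\bl)^4]=E^4-\tfrac32p_X^4,
\]
and hence
\[
L'[h]=3p_X^2\,(EE'+p_Xk_X-p_Zk_Z).
\]
The incoming directions are $(-\sin\beta,0,\pm\cos\beta)$ with $\tan\beta=q_T/M$. All three partons thus have $X$ components of the same sign, and $0\le L'[h]\le3p_X^2(5EE'+3\,\bp\cdot\bk)$. With Eq.~(\ref{eq:norm}), the subprocesses with quarks satisfy
\[
0\le\av{1-V}_\G\le\tfrac{15}2A_0,\qquad \av{1-V}_{\Zp}=2-\tfrac32A_0,\qquad A_0=\frac{p_X^2+k_X^2}{E^2+E'^2}.
\]
For $q\bar q$ collisions $A_0=\sin^2\beta\le\delta$. For $qg$ collisions, with $r$ the ratio of the gluon energy to the incoming quark energy,
\[
A_0\le\tan^2\beta\;\frac{1+(1+r)^2}{1+(1-r)^2}\le\delta ,
\]
the maximum being at $r=\sqrt2$. For three gluons $\av{1-V}=\frac{15}8\sum p_{iX}^4/\sum E_i^4$. Since $(E_1+E_2)^4\le8(E_1^4+E_2^4)$, the ratio of the sums is at most $\min(1,9\sin^4\beta)\le3\sin^2\beta\le\delta$. This proves Eq.~(\ref{eq:V}).

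For $q_T\le0.1M$ the two means in Eq.~(\ref{eq:V}) differ by at least 1.47. In this region the $\Zp$ density in $z$ has a positive coefficient of $P_2$, and $\av{V^2P_2}_0=-49/11$ is negative. The variance of $V$ is thus below $\av{V^2}_0=161/4$. Under the same idealized conditions as above, $19\,\mathcal S^2$ events suffice for any parton distributions. A likelihood ratio with a known production mixture \cite{Cousins} remains more powerful, but it depends on that mixture.

\section{Summary}

The muon angles and charges increase the discovery sensitivity beyond that of the mass fits now used at the LHC. In a background-limited search at $|y|\approx0.6$, with a Drell-Yan coefficient $a$ between 0.8 and 1.2, the required luminosity falls by a factor of 1.11--1.32 for a resonance with $\Zp_\psi$-like couplings. For the RS1 graviton the factor is 1.20--1.33, and it is obtained with a single weight for any share of gluon fusion. These are leading-order numbers without systematic uncertainties, while the bound (\ref{eq:charge}) holds to all orders in QCD. The improvement concerns the reach in coupling at a given mass. It fades when the background becomes negligible, so the present benchmark mass limits are not extended.

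The muon distribution for all five graviton subprocesses is given by Eqs.~(\ref{eq:h}) and (\ref{eq:W}). Through order $\alpha_s$ it satisfies $\av{20P_2(w)+36P_4(w)}=1$, and no other linear relation holds for all parton distributions. Together with the bound (\ref{eq:V}), this separates the graviton from a $\Zp$ and from a scalar without knowledge of the production mixture.

At order $\alpha_s^2$ the parton momenta need not be coplanar, and a violation of the relation is to be expected, as it is for vector bosons. Its size, and the effect of the momentum resolution on the spin test, remain to be calculated.

\end{document}
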